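\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\case}[2]{\bigskip\noindent\underline{\bf Case #1}: #2\par\medskip\nobreak}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sv}{\mathfrak{sv}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cg}{\mathfrak{c}}

\title{Infinite Extensions of Non-Relativistic Conformal Algebras That Keep the Mass and Exotic Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite $l$-Galilei algebras have a mass central charge for half-integer $l$, and an exotic one for integer $l$ in the plane. For $l>\frac12$ these charges are lost in the known Virasoro-like extensions. We show that the loss is unavoidable if there is a single primary tower of spatial generators, and that additional towers prevent it. Whenever the finite charge exists, we construct an infinite extension in which it stays non-zero and central. In $1+1$ we give a closed-form algebra with $l+\frac12$ spatial towers and one mass tower, which is the Schr\"odinger-Virasoro algebra at $l=\frac12$. We prove that the number of towers in any local extension must grow linearly with $l$, and we classify the central extensions of the two new families.
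\end{abstract}

\section{Introduction}

In two-dimensional conformal field theory the finite algebra $sl(2)$ lies inside the Virasoro algebra, whose central charge organizes the representations and hence the critical points \cite{BPZ}. Non-relativistic conformal algebras also have infinite extensions, and they also have central charges. The question of this paper is whether the charges of the finite algebras can survive in an infinite extension.

The algebras concerned form the $l$-Galilei class \cite{Henkel97,Negro}, labelled by $l=\frac12,1,\frac32,\dots$ and by the number $d$ of space dimensions. The finite algebras admit a mass charge for half-integer $l$, and an exotic charge for integer $l$ and $d=2$ \cite{LSZ,MT,GM}. Without these charges every member has a Virasoro-like extension \cite{MT}. For $l=\frac12$ the Schr\"odinger-Virasoro algebra \cite{Henkel94} combines the infinite extension with the mass.

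For larger $l$ the known results are negative. In $1+1$, Hosseiny \cite{Hos} sorted the possible charges into three types: T charges between temporal generators, B charges between a temporal and a spatial generator, and M charges between spatial generators. He found a B charge only for $l=1$, and no central M charge in the infinite algebra. This agrees with the full cohomology computations of \cite{OR,GJP}, and a supersymmetric version is given in \cite{AS}. In $2+1$, Aizawa and Kimura \cite{AK} classified the central extensions of the infinite algebra and found neither the mass nor the exotic charge. Henkel \cite{Henkel12} remarked that an infinite extension of the exotic algebra with $l=1$ does not appear to be possible.

As a way out, \cite{Hos} proposed that the Schr\"odinger-Virasoro mass tower can be used for every $l$. That proposal violates the Jacobi identity unless $l=\frac12$. Its consistent variants, the deformed Schr\"odinger-Virasoro algebras \cite{RU,Hong}, do not contain the charged finite algebra for $l>\frac12$.

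We show that the charges can nevertheless be kept for every $l$, by enlarging the spatial part of the algebra. Section 2 reviews the Schr\"odinger case and fixes notation. Section 3 displays the answer for the exotic conformal Galilean algebra. Section 4 treats the whole class and contains the proofs. Section 5 summarizes the results.

\section{Schr\"odinger Algebra and Its Mass Tower}

We work over $\mathbb C$; all our structure constants are real. Let $A=\mathbb C[t,t^{-1}]$. The Witt algebra $W$ consists of the $T_f$, $f\in A$, with $[T_f,T_h]=T_{fh'-f'h}$. The modes $T^m=-T_{t^{m+1}}$ obey $[T^m,T^n]=(m-n)T^{m+n}$, and $T^0,T^{\pm1}$ span $sl(2)$. The density module $F_\lambda$ is $A$ with the action $T_f\phi=f\phi'+\lambda f'\phi$. On the modes $\phi^q=t^{q-\lambda}$ this reads
\begin{equation}\label{dens}
T^m\phi^q=-(\lambda m+q)\phi^{m+q},\qquad q\in\mathbb Z+\lambda .
\end{equation}
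The module $F_\lambda$ is simple for $\lambda\neq0,1$ \cite{KR}.

We say that a $W$-module has $r$ {\it towers}, of weights $\lambda_1,\dots,\lambda_r$, if it is $A^r$ and $T_f$ acts by a triangular matrix of the following kind. The diagonal entries are those of the $F_{\lambda_i}$, and the other entries are finite sums of terms $c\,f^{(a)}\partial_t^b$ with $a\geq1$ and $c$ constant. A bracket between such modules is {\it local} if it is a bidifferential operator with constant coefficients. This is the usual setting of finitely many fields with local commutators \cite{CKW}.

Now consider the relations
\begin{equation}\label{sv}
\begin{split}
&[T^m,P^q]=(lm-q)P^{m+q},\qquad [T^m,M^n]=-nM^{m+n},\\
&[P^p,P^q]=(p-q)M^{p+q},
\end{split}
\end{equation}
with a spatial tower $F_{-l}$ and a mass tower $F_0$. For $l=\frac12$ they define the Schr\"odinger-Virasoro algebra. There $M^0$ is central, and $T^0,T^{\pm1},P^{\pm1/2},M^0$ span the Schr\"odinger algebra with its mass.

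In \cite{Hos} the same relations were proposed for all $l$. However,
\begin{equation}
\begin{split}
&[[T^m,P^p],P^q]+[P^p,[T^m,P^q]]-[T^m,[P^p,P^q]]\\
&\qquad=(2l-1)\,m\,(p-q)M^{m+p+q},
\end{split}
\end{equation}
so they define a Lie algebra only for $l=\frac12$. Giving the mass tower the weight $1-2l$ restores the Jacobi identity, but $M^0$ is then no longer central.

\section{Conformal Galilean Algebra and the Exotic Charge}

For $l=1$ and $d=2$ the finite algebra has spatial generators $P^0_i,P^{\pm1}_i$ and admits the exotic charge. Its infinite extension needs one more tower $Q^n_i$ in each direction:
\begin{equation}\label{exotic}
\begin{split}
&[T^m,P^n_i]=(m-n)P^{m+n}_i+(m^3-m)Q^{m+n}_i,\\
&[T^m,Q^n_i]=-(m+n)Q^{m+n}_i,\qquad [T^m,M^n]=-nM^{m+n},\\
&[P^m_i,P^n_j]=\tfrac12\epsilon_{ij}(m^2-mn+n^2-1)M^{m+n},\\
&[P^m_i,Q^n_j]=-\tfrac12\epsilon_{ij}M^{m+n}.
\end{split}
\end{equation}
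The $T^m$ span $W$, a rotation $J$ acts on the vector indices, and the remaining commutators vanish.

The new term in the first line vanishes for $m=0,\pm1$. For $m,n\in\{0,\pm1\}$ the third line vanishes unless $m+n=0$. So the exotic algebra is a subalgebra, and its charge $M^0$ is central in the whole of (\ref{exotic}). The cocycle that couples $P$ to $Q$ is a known one \cite{FF,CKW}; its role here is to make the exotic bracket consistent. We derive (\ref{exotic}) in Case 2a below.

\section{The General Class of $l$-Galilei Algebras}

Call $(l,d)$ {\it admissible} if $l$ is a half-integer, or if $l$ is an integer and $d=2$. Put $\eta_{ij}=\delta_{ij}$ in the first case and $\eta_{ij}=\epsilon_{ij}$ in the second. The charged finite algebra $\cg_l(d)$ \cite{MT,GM} is spanned by $sl(2)$, the rotations $J_{ij}$, a central element $M$, and the $P^a_i$ with $a=-l,\dots,l$. For $s=0,\pm1$,
\begin{equation}\label{finite}
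\begin{split}
&[T^s,P^a_i]=(ls-a)P^{a+s}_i,\qquad [J_{ij},P^a_k]=\delta_{ik}P^a_j-\delta_{jk}P^a_i,\\
&[P^a_i,P^b_j]=\eta_{ij}\,I_a\,\delta_{a+b,0}\,M,\qquad I_a=(-1)^{l-a}\frac{(l+a)!\,(l-a)!}{(2l)!}.
\end{split}
\end{equation}
Up to a factor, $I_a\delta_{a+b,0}$ is the only invariant bilinear form on the spin-$l$ representation.

We look for Lie algebras that contain both $W$ and $\cg_l(d)$, sharing their $sl(2)$. Case 1 excludes a single tower, Cases 2a and 2b give the constructions, Case 3 bounds the number of towers, and Case 4 finds the remaining charges.

\case{1}{A single spatial tower}

Suppose that a Lie algebra contains elements $T^m$ and $P^q_i$ with $[T^m,P^q_i]=(lm-q)P^{m+q}_i$ up to central terms, and that the $P^a_i$ with $|a|\leq l$ obey the second line of (\ref{finite}). We assume nothing about other generators or other commutators.

Let $l\geq1$ and choose $i,j$ with $\eta_{ij}=1$. Both $P^{-l}_i$ and $P^{l-2}_j$ belong to the finite algebra, and they commute. Applying $T^2$ to their commutator gives
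\begin{equation}
0=3l\,[P^{2-l}_i,P^{l-2}_j]+(l+2)[P^{-l}_i,P^l_j]=\frac{(l+1)(2l+1)}{2l-1}\,I_{-l}\,M,
\end{equation}
where we used $I_{2-l}=I_{-l}/(l(2l-1))$.

\begin{result}
For $l\geq1$, a single primary spatial tower in each direction forces $M=0$, whatever else is added to the algebra.
\end{result}

\case{2a}{Mass and exotic charges in every dimension}

The idea is to replace a vector field, at each time, by the $sl(2)$ vector field that agrees with it to second order. This is an instance of the construction of jet modules \cite{Billig}. With $y=x-t$, put
\begin{equation}
\theta_f(t,x)=f(t)+f'(t)y+\tfrac12f''(t)y^2,\qquad X_f=f(t)\partial_t+\theta_f\,\partial_x .
\end{equation}
In the coordinates $(t,y)$ we have $X_f=f\partial_t+(f'y+\frac12f''y^2)\partial_y$. Hence, with $k=fh'-f'h$,
\begin{equation}
\begin{split}
[X_f,X_h]={}&k\,\partial_t+\Big((fh''-f''h)\,y\\
&+\tfrac12(fh'''-f'''h+f'h''-f''h')\,y^2\Big)\partial_y=X_k .
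\end{split}
\end{equation}
Since $\theta_f$ is quadratic in $x$, the field $\theta_f\partial_x$ lies in the loop algebra $sl(2)\otimes A$, where $sl(2)$ is spanned by $L^s=-x^{s+1}\partial_x$, $s=0,\pm1$. Thus $T_f\mapsto X_f$ is a homomorphism $W\to W\ltimes(sl(2)\otimes A)$. In modes,
\begin{equation}\label{osc}
\begin{split}
T^m\mapsto{}&-t^{m+1}\partial_t+\tfrac12m(m+1)t^{m-1}L^1\\
&+(1-m^2)t^mL^0+\tfrac12m(m-1)t^{m+1}L^{-1}.
\end{split}
\end{equation}

Let $\mathfrak n$ be the ideal of $\cg_l(d)$ spanned by $J_{ij},P^a_i,M$. The algebra $sl(2)$ acts on $\mathfrak n$ by derivations, so $W$ acts by derivations on $\mathfrak n\otimes A$ through (\ref{osc}). We can therefore form the Lie algebra
\begin{equation}
\g_l(d)=W\ltimes(\mathfrak n\otimes A).
\end{equation}
Put $P^q_{a,i}=P^a_i\otimes t^{q-a}$, $J^n_{ij}=J_{ij}\otimes t^n$ and $M^n=M\otimes t^n$. The $T^m$ and $J^n_{ij}$ span $W\ltimes(so(d)\otimes A)$, and the other non-zero commutators are
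\begin{equation}\label{gl}
\begin{split}
&[T^m,P^q_{a,i}]=(am^2-q)P^{m+q}_{a,i}+\tfrac12m(m+1)(l-a)P^{m+q}_{a+1,i}\\
&\hspace{5.2cm}-\tfrac12m(m-1)(l+a)P^{m+q}_{a-1,i},\\
&[J^m_{ij},P^q_{a,k}]=\delta_{ik}P^{m+q}_{a,j}-\delta_{jk}P^{m+q}_{a,i},\qquad [T^m,M^n]=-nM^{m+n},\\
&[P^p_{a,i},P^q_{b,j}]=\eta_{ij}\,I_a\,\delta_{a+b,0}\,M^{p+q}.
\end{split}
\end{equation}

For $m=0,\pm1$ the right side of (\ref{osc}) is $-t^{m+1}\partial_t+L^m$. Hence $T^0,T^{\pm1},J^0_{ij},P^a_{a,i},M^0$ span a copy of $\cg_l(d)$, and $M^0$ is central in $\g_l(d)$. The three coefficients in the first relation of (\ref{gl}) add up to $lm-q$. So $P^q_{a,i}\mapsto P^q_i$, $M^n\mapsto0$ is a homomorphism onto the uncharged infinite algebra of \cite{MT}.

To see the towers, identify $P^a$ with $x^{l+a}$ in $F_{-l}$. A spatial generator in a given direction is then a polynomial $\sum_{k=0}^{2l}\phi_k(t)y^k$, on which $T_f$ acts as $X_f-l\,\partial_x\theta_f$. In components,
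\begin{equation}\label{comp}
(T_f\phi)_k=f\phi_k'+(k-l)f'\phi_k+\tfrac12(k-1-2l)f''\phi_{k-1}.
\end{equation}
There are $2l+1$ towers, of weights $-l,\dots,l$. The invariant form is unchanged by translations of $x$, so the bracket is $\eta_{ij}\sum_kI_{k-l}\phi_k\chi_{2l-k}$, which is local.

\begin{result}
For every admissible $(l,d)$, the local Lie algebra $\g_l(d)$ contains $W$, the $so(d)$ currents and $\cg_l(d)$. The mass or exotic charge is non-zero and central in it, and the uncharged infinite $l$-Galilei algebra is a quotient of it.
\end{result}

The construction also provides representations. If $\cg_l(d)$ acts on a space $H$ with $M=\mu$, then (\ref{osc}) makes $H\otimes A$ a $\g_l(d)$-module with $M^n=\mu t^n$.

If only rigid rotations are kept, one tower can be removed. By (\ref{comp}), $\phi_1-\phi_0'$ transforms in $F_{1-l}$. The condition $\phi_1=\phi_0'$ therefore defines a $W$-submodule with $2l$ towers, and it holds for the finite generators. For $l=\frac12$ this gives back (\ref{sv}). For $l=1$ the submodule has the basis
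\begin{equation}
P^n=t^{n+1}+(n+1)t^ny+\tfrac12n(n+1)t^{n-1}y^2,\qquad Q^n=-\tfrac12t^{n-1}y^2 .
\end{equation}
Inserting these into (\ref{comp}) and into the bracket $\epsilon_{ij}(\phi_0\chi_2-\frac12\phi_1\chi_1+\phi_2\chi_0)$ yields (\ref{exotic}).

\case{2b}{A Schr\"odinger-Virasoro algebra for every half-integer $l$ in $1+1$}

For half-integer $l$, half of the $2l+1$ towers are enough. We use functions of two times, expanded near the diagonal. These are symbol modules of the kind studied in \cite{CL}, and our bracket is a residue in the spirit of Adler's trace \cite{Adler}.

Write $t=e^{\tau}$, $x=e^{\xi}$, $\tau=\sigma-\rho$ and $\xi=\sigma+\rho$. The algebra $W$ acts on both times at once:
\begin{equation}\label{two}
T^m=-e^{m\tau}\partial_\tau-e^{m\xi}\partial_\xi=-e^{m\sigma}\big(\cosh(m\rho)\,\partial_\sigma+\sinh(m\rho)\,\partial_\rho\big).
\end{equation}
Consider the span of the expressions $e^{q\sigma}\rho^{-l}h(\rho)$, where $q\in\mathbb Z+l$ and $h$ is an even formal power series. The operators (\ref{two}) preserve this space and do not lower the order in $\rho$. Let $U$ be its quotient by the terms of order $\rho^{l+1}$ and higher. It has the basis
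\begin{equation}
Y^q_k=e^{q\sigma}\rho^{2k-l},\qquad k=0,1,\dots,l-\tfrac12 .
\end{equation}

Put $M^n=e^{n\tau}$, which spans $F_0$ as $n$ varies, and define
\begin{equation}\label{res}
[\alpha,\beta]=\Res_{\rho=0}\,w,\qquad w=\beta\,\partial_\rho\alpha-\alpha\,\partial_\rho\beta ,
\end{equation}
where the derivative and the residue are taken at fixed $\tau$, so that $\partial_\rho=2\partial_\xi$. Only integer powers of $\rho$ occur in $w$. If $\alpha$ is of order $\rho^{l+1}$, then $w$ has no pole. Hence (\ref{res}) is a well-defined antisymmetric map $U\times U\to F_0$.

When $T^m$ acts on $\alpha$ and $\beta$, the function $w$ changes by $-e^{m\tau}\partial_\tau w-\partial_\xi(e^{m\xi}w)$. The second term has no residue. The derivative $\partial_\tau$ at fixed $\xi$ differs from the one at fixed $\rho$ by $\frac12\partial_\rho$, so it commutes with the residue. Therefore $[\alpha,\beta]$ changes by $-e^{m\tau}\partial_\tau[\alpha,\beta]$, and the bracket is $W$-invariant. Letting the $M^n$ commute with $U$ and with each other, we obtain a Lie algebra
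\begin{equation}
\sv_l=W\ltimes(U\oplus F_0).
\end{equation}

Expanding (\ref{two}) and (\ref{res}) gives its commutators:
\begin{equation}\label{svl}
\begin{split}
&[T^m,Y^q_k]=-\sum_{j=0}^{l-\frac12-k}\Big(\frac{q\,m^{2j}}{(2j)!}+\frac{(2k-l)\,m^{2j+1}}{(2j+1)!}\Big)Y^{m+q}_{k+j},\\
&[Y^p_j,Y^q_k]=\Big(\frac{(p-q)(p+q)^N}{N!}+\frac{2(j-k)(p+q)^{N+1}}{(N+1)!}\Big)M^{p+q},\\
&[T^m,M^n]=-nM^{m+n}.
\end{split}
\end{equation}
Here $N=2l-1-2j-2k$, and the second bracket is zero when $N<0$. For $l=\frac12$ this is exactly (\ref{sv}).

The algebra is local. To see this, put $u=(t+x)/2$ and $y=x-t$, and write the elements of $U$ as $\sum_k\phi_k(u)y^{2k-l}$. Then $T_f=\frac12(f(x)+f(t))\partial_u+(f(x)-f(t))\partial_y$. Taylor expansion in $y$ gives constant coefficients both here and in (\ref{res}). There are $l+\frac12$ towers, of weights $-l,-l+2,\dots,l-1$.

\medskip
{\it The finite subalgebra.} Let $U_q$ be the span of the $Y^q_k$ with $q$ fixed. By (\ref{dens}), $T^{\pm1}$ maps $U_q$ to $U_{q\pm1}$ by a triangular matrix with diagonal entries $-(q\pm\lambda)$, where $\lambda$ runs over the weights. Put
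\begin{equation}
v_\pm=e^{\pm l\sigma}(\sinh\rho)^{-l}.
\end{equation}
From (\ref{two}), $T^{\pm1}v_\pm=0$. Define $P^{-l}=v_-$ and $P^{a+1}=[T^1,P^a]/(l-a)$ for $a<l$. The $sl(2)$ relations give $[T^{-1},P^a]=-(l+a)P^{a-1}$, so no $P^a$ vanishes. They also give $[T^{-1},[T^1,P^l]]=0$. Since $T^{-1}$ is injective on $U_{l+1}$, we get $[T^1,P^l]=0$. Thus the $P^a$ span a spin-$l$ representation $V$.

The kernel of $T^1$ on $U_l$ is one-dimensional, because only one diagonal entry vanishes. So $P^l$ is a non-zero multiple of $v_+$. The space $[V,V]$ is a finite-dimensional $sl(2)$-submodule of $F_0$, and hence lies in $\mathbb CM^0$. It is not zero, since the substitution $z=\sinh\rho$ gives
\begin{equation}
[v_+,v_-]=2l\,\Res_{\rho=0}(\sinh\rho)^{-2l}\,M^0=2l\binom{-1/2}{l-1/2}M^0\neq0 .
\end{equation}
By the uniqueness of the invariant form, (\ref{finite}) holds with $M$ a non-zero multiple of $M^0$.

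\medskip
{\it The finite generators produce all the towers.} Let $U^{(k)}$ be the submodule spanned by the towers $k,k+1,\dots$. We first show that the simple submodule $U^{(k+1)}/U^{(k+2)}$ of $U^{(k)}/U^{(k+2)}$ has no complement, for $k<l-\frac12$. Put $\lambda=2k-l$. A complement would have a basis $Y^q_k+\gamma(q)Y^q_{k+1}$, and (\ref{svl}) would require
\begin{equation}
\tfrac12qm^2+\tfrac16\lambda m^3+\big((\lambda+2)m+q\big)\gamma(q)=(\lambda m+q)\gamma(q+m).
\end{equation}
For odd $m$, the choices $q=-\lambda m$ and $q=-(\lambda+2)m$ give
\begin{equation}
\gamma(-\lambda m)=\tfrac16\lambda m^2,\qquad \gamma(-(\lambda+1)m)=\tfrac16(\lambda+3)m^2 .
\end{equation}
Take $m=2\lambda+2$ in the first equation and $m=2\lambda$ in the second. Comparing them gives $(\lambda+1)^2=\lambda(\lambda+3)$, so $\lambda=1$. This is impossible for a half-integer $\lambda$.

Now let $U'$ be the $W$-submodule generated by $V$. We have $U'+U^{(1)}=U$, since $v_-\notin U^{(1)}$ and $U/U^{(1)}$ is simple. If $U'+U^{(k+1)}=U$ but $U'+U^{(k+2)}\neq U$, then $(U'+U^{(k+2)})\cap U^{(k)}$ provides a complement of the kind just excluded. By induction, $U'=U$.

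\begin{result}
For every half-integer $l$, the relations (\ref{svl}) define a local Lie algebra $\sv_l$ with $l+\frac12$ spatial towers and one mass tower. It is generated by $W$ and a copy of $\cg_l(1)$, and the mass is non-zero and central in it.
\end{result}

\case{3}{How many towers are needed}

Let $U$ and $Z$ be any $W$-modules with $r$ and $r'$ towers, and let $B:U\times U\to Z$ be local and $W$-invariant. Suppose that $U$ contains spin-$l$ representations $V_1,V_2$ of $sl(2)$ for which $B(V_1,V_2)$ is one-dimensional. This holds in every local extension of $\cg_l(d)$. We use two published classifications.

\begin{itemize}
\item[(i)] Extensions \cite[Sec.~3]{CKW} (see also \cite{FF}). A non-split extension with two towers, of weights $\lambda$ and $\mu$, requires $|\lambda-\mu|\in\{0,1,\dots,6\}$. The difference $5$ occurs only for integer weights, and the difference $6$ only for irrational weights.
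\item[(ii)] Bilinear operators \cite{Grozman}. A non-zero invariant bidifferential operator $F_\lambda\times F_\mu\to F_\nu$ has order $\nu-\lambda-\mu\leq3$. An order greater than $1$ requires $\lambda=0$, $\mu=0$, $\lambda+\mu=-1$ or $\lambda=\mu=-\frac23$.
\end{itemize}

Join two weights of a module when (i) allows a non-split extension between them. By the long exact sequences of $\mathrm{Ext}$, there are no non-split extensions between modules whose weights lie in different connected components. Induction on the number of towers then splits the module into a direct sum over these components.

A spin-$l$ subrepresentation of a module with towers embeds in one of the factors $F_\lambda$. Its vector killed by $\partial_t$ becomes a constant there, which forces $\lambda=-l$. Hence $V_1$ and $V_2$ lie in the summand $U_*$ of $U$ that contains the weight $-l$. In the same way $B(V_1,V_2)$, which has spin $0$, lies in the summand $Z_*$ of $Z$ that contains the weight $0$. By (i), every weight $\nu$ of $Z_*$ obeys $\nu\geq-5(r'-1)$. Every weight of $U_*$ is at most $-l+\kappa(r-1)$, where $\kappa=4$ for half-integer $l$ and $\kappa=5$ for integer $l$.

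The induced map $B_*:U_*\times U_*\to Z_*$ is non-zero. Filter both modules by their towers. Take the smallest step of $Z_*$ that contains the image, and project onto its top factor $F_\nu$. Then take the smallest step in the first argument on which the projected map is non-zero, and, with this step fixed, the smallest such step in the second argument. This gives a non-zero invariant operator $F_\lambda\times F_\mu\to F_\nu$, with $\lambda$ and $\mu$ weights of $U_*$.

By (ii), $\lambda+\mu\geq-5(r'-1)-3$. If $l$ is a half-integer, then so are $\lambda$ and $\mu$. In that case either the order is at most $1$ or $\lambda+\mu=-1$, and both alternatives give $\lambda+\mu\geq-5(r'-1)-1$. On the other hand, $\lambda+\mu\leq-2l+2\kappa(r-1)$.

\begin{result}
Under the assumptions above,
\begin{equation}
\begin{aligned}
2l&\leq8(r-1)+5(r'-1)+1&&\text{for half-integer }l,\\
2l&\leq10(r-1)+5(r'-1)+3&&\text{for integer }l.
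\end{aligned}
\end{equation}
\end{result}

Taking both $U$ and $Z$ to be the whole algebra shows that the total number of towers in any local extension grows at least linearly with $l$. In $1+1$ with one mass tower we get $r\geq(2l+7)/8$, so $\sv_l$ is within a factor of $4$ of the minimum. By Result 1, two towers per direction is the exact minimum for $l=1$ and $l=\frac32$. It is attained by (\ref{exotic}) and by $\sv_{3/2}$.

\case{4}{T, B and M charges of the new algebras}

Let $\mathfrak L$ be $\sv_l$, or $\g_l(d)$ with $d\geq2$. Write $\mathfrak L=\mathfrak k\ltimes(U\oplus Z)$. Here $U$ is the spatial part, $Z$ is spanned by the $M^n$, and $\mathfrak k$ is $W$ or $W\ltimes(so(d)\otimes A)$ respectively. We write $P^a_i$ for the generators of the finite subalgebra and $U_q$ for the elements of $U$ with mode number $q$.

Let $U'$ be the $W$-submodule generated by the $P^a_i$. Then $[U',U']=Z$. For $\sv_l$ this follows from $U'=U$ and (\ref{svl}). For $\g_l(d)$, (\ref{gl}) gives $[P^{-l}_i,[T^2,P^l_j]]=3l\,I_{-l}\eta_{ij}M^2$, and $M^2$ generates $Z$ under $W$.

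A central extension is given by an antisymmetric form $\psi$ satisfying
\begin{equation}\label{coc}
\psi(X,[X',X''])=\psi([X,X'],X'')+\psi(X',[X,X'']).
\end{equation}
It is defined up to coboundaries $\zeta([X,X'])$, with $\zeta$ linear. We make no ansatz for $\psi$.

\medskip
{\it Step 1: B charges.} Suppose that $\mathrm{ad}\,H$ is diagonalizable. For an eigenvector $X$ with eigenvalue $e$, put $\zeta(X)=\psi(H,X)/e$ if $e\neq0$, and $\zeta(X)=0$ otherwise. By (\ref{coc}), after this coboundary is subtracted $\psi$ pairs only opposite eigenvalues. We do this for $H=T^0$, and for integer $l$ also for $H=J^0_{12}$. The result is $\psi(U,\mathfrak k\oplus Z)=0$. For half-integer $l$ this follows from the mode numbers. For integer $l$ it holds because $J^0_{12}$ is invertible on $U$ and acts as zero on $\mathfrak k\oplus Z$. Taking $X\in Z$ and $X',X''\in U$ in (\ref{coc}) also gives $\psi(Z,Z)=0$.

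\medskip
{\it Step 2: charges between $T^m$ and $M^n$.} Put $g(m)=\psi(T^m,M^{-m})$, and fix $i,j$ with $\eta_{ij}=1$. Subtracting a coboundary with $\zeta$ supported on $M^0$, we may assume that $\psi(P^l_i,P^{-l}_j)=0$. All weights of $U$ are at most $l$, so by (\ref{dens}) the maps
\begin{equation}\label{bij}
T^1:U_{-l-1}\to U_{-l},\qquad T^{-1}:U_{l+1}\to U_l
\end{equation}
are bijective. Choose $X\in U_{-l-1}$ with $[T^1,X]=P^{-l}_j$. Then $[T^1,[P^l_i,X]]=M\neq0$, so $[P^l_i,X]$ is a non-zero multiple of $M^{-1}$. By (\ref{coc}),
\begin{equation}
\psi(T^1,[P^l_i,X])=\psi(P^l_i,P^{-l}_j)=0 ,
\end{equation}
and therefore $g(1)=0$. The second map in (\ref{bij}) gives $g(-1)=0$ in the same way.

For the triple $T^m,T^n,M^{-m-n}$, equation (\ref{coc}) reads
\begin{equation}
(m-n)g(m+n)=(m+n)\big(g(m)-g(n)\big).
\end{equation}
The pairs $(m,n)=(1,-1),(2,-1),(-2,1)$ give $g(0)=g(2)=g(-2)=0$. Induction with $n=\pm1$ then gives $g=0$. Hence $\psi(W,Z)=0$.

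\medskip
{\it Step 3: M charges.} By Step 2 and (\ref{coc}), the restriction of $\psi$ to $U\times U$ is $W$-invariant. Its radical $R=\{X\in U:\psi(X,U)=0\}$ is therefore a $W$-submodule. The element $P^l_i$ can pair only with $U_{-l}=[T^1,U_{-l-1}]$, and
\begin{equation}
\psi(P^l_i,[T^1,X])=-\psi([T^1,P^l_i],X)=0 .
\end{equation}
Thus $P^l_i\in R$ for all $i$, and $U'\subset R$. For $\sv_l$ this already gives $R=U$.

For $\g_l(d)$, take $X=J^m_{ij}$ and $X',X''\in U'$ in (\ref{coc}). Since $[U',U']=Z$, we get $\psi(J^m_{ij},Z)=0$. So $R$ is stable under the currents as well. The currents generate all of $U$ from the $P^a_i$, and again $R=U$.

\medskip
We have shown that $\psi$ vanishes whenever one argument lies in $U\oplus Z$. Conversely, every cocycle of the quotient $\mathfrak k$ pulls back to $\mathfrak L$. A non-trivial one stays non-trivial, because $\mathfrak k$ is also a subalgebra.

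\begin{result}
Restriction gives an isomorphism $H^2(\mathfrak L,\mathbb C)\cong H^2(\mathfrak k,\mathbb C)$. In particular, for every half-integer $l$ the only non-trivial central extension of $\sv_l$ is the T charge $\frac1{12}C_T(m^3-m)\delta_{m+n,0}$.
\end{result}

The cohomology of $\mathfrak k$ is known. For $d=2$ there are three charges, in $[T,T]$, $[T,J]$ and $[J,J]$ \cite{ADKP}. For $d\geq3$ there is the T charge and one Kac-Moody level \cite{Garland} for each simple factor of $so(d)$. For $\sv_{1/2}$, Result 5 is the known statement for the Schr\"odinger-Virasoro algebra \cite{Henkel94,RU}.

\section{Concluding Remarks}

The absence of the mass and exotic charges from the known infinite $l$-Galilei algebras comes from using a single spatial tower. Our findings are as follows.

\begin{enumerate}
\item With one primary spatial tower per direction, the finite charge vanishes for every $l\geq1$. The generalized mass algebra of \cite{Hos} is consistent only for $l=\frac12$.
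\item With more towers, every charged finite algebra has an infinite extension in which its charge remains central, even in the presence of rotation currents. This includes the exotic conformal Galilean algebra.
\item In $1+1$ the algebras $\sv_l$ extend the Schr\"odinger-Virasoro algebra to all half-integer $l$, with $l+\frac12$ spatial towers.
\item In any local extension the number of towers grows at least linearly with $l$, so our constructions have the optimal order of growth.
\item The only further charges of $\sv_l$, and of $\g_l(d)$ for $d\geq2$, are those of the temporal and rotation generators.
\end{enumerate}

We have not determined the exact minimum number of towers for $l\geq2$. The highest-weight representations of $\sv_l$ and their Kac determinants also remain to be studied.

\begin{thebibliography}{99}
\bibitem{BPZ} A.~A.~Belavin, A.~M.~Polyakov and A.~B.~Zamolodchikov, Nucl. Phys. B {\bf 241} (1984) 333.
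\bibitem{Henkel97} M.~Henkel, Phys. Rev. Lett. {\bf 78} (1997) 1940.
\bibitem{Negro} J.~Negro, M.~A.~del Olmo and A.~Rodr\'iguez-Marco, J. Math. Phys. {\bf 38} (1997) 3786.
\bibitem{LSZ} J.~Lukierski, P.~C.~Stichel and W.~J.~Zakrzewski, Phys. Lett. A {\bf 357} (2006) 1.
\bibitem{MT} D.~Martelli and Y.~Tachikawa, JHEP {\bf 05} (2010) 091, arXiv:0903.5184.
\bibitem{GM} A.~Galajinsky and I.~Masterov, {\it Remarks on $l$-conformal extension of the Newton-Hooke algebra}, arXiv:1104.5115.
\bibitem{Henkel94} M.~Henkel, J. Stat. Phys. {\bf 75} (1994) 1023.
\bibitem{Hos} A.~Hosseiny, {\it Possible central extensions of non-relativistic conformal algebras in 1+1}, arXiv:1403.4537.
\bibitem{OR} V.~Ovsienko and C.~Roger, Indag. Math. {\bf 9} (1998) 277.
\bibitem{GJP} S.~Gao, C.~Jiang and Y.~Pei, Commun. Algebra {\bf 39} (2011) 397.
\bibitem{AS} N.~Aizawa and J.~Segar, {\it Aspects of infinite dimensional $\ell$-super Galilean conformal algebra}, arXiv:1607.07147.
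\bibitem{AK} N.~Aizawa and Y.~Kimura, {\it Galilean conformal algebras in two spatial dimension}, arXiv:1112.0634.
\bibitem{Henkel12} M.~Henkel, {\it Causality from dynamical symmetry: an example from local scale-invariance}, arXiv:1205.5901.
\bibitem{RU} C.~Roger and J.~Unterberger, Ann. Henri Poincar\'e {\bf 7} (2006) 1477.
\bibitem{Hong} Y.~Hong, {\it On Schr\"odinger-Virasoro type Lie conformal algebras}, arXiv:1508.03210.
\bibitem{KR} V.~G.~Kac and A.~K.~Raina, {\it Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras}, World Scientific (1987).
\bibitem{CKW} S.-J.~Cheng, V.~G.~Kac and M.~Wakimoto, {\it Extensions of conformal modules}, arXiv:q-alg/9709019.
\bibitem{FF} B.~L.~Feigin and D.~B.~Fuchs, Funct. Anal. Appl. {\bf 14} (1980) 201.
\bibitem{Billig} Y.~Billig, {\it Jet modules}, Canad. J. Math. {\bf 59} (2007) 712.
\bibitem{CL} C.~H.~Conley and J.~M.~Larsen, Trans. Amer. Math. Soc. {\bf 367} (2015) 8809.
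\bibitem{Adler} M.~Adler, Invent. Math. {\bf 50} (1979) 219.
\bibitem{Grozman} P.~Grozman, Funct. Anal. Appl. {\bf 14} (1980) 127; {\it Invariant bilinear differential operators}, arXiv:math/0509562.
\bibitem{ADKP} E.~Arbarello, C.~De Concini, V.~G.~Kac and C.~Procesi, Commun. Math. Phys. {\bf 117} (1988) 1.
\bibitem{Garland} H.~Garland, Publ. Math. IH\'ES {\bf 52} (1980) 5.
\end{thebibliography}

\end{document}
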